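\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gbold}{\mathbf{G}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\jap}[1]{\langle #1\rangle}

\title{Sharp inequalities for the light ray transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the best constant and all maximisers of the $L^{(d+1)/2}\to L^d$ estimate for the light ray transform on $\R^{1+d}$, for every $d\ge2$. We do the same for a family of Lorentz invariant mixed-norm estimates, one for each $1<p<(d+1)/2$. These are not conformally invariant, but the proof still runs through the Penrose compactification.
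\end{abstract}

\maketitle

\section{Introduction}
Let $d\ge2$. We write $z=(t,x)$ for the points of $\R^{1+d}$, and $\eta(z):=t^2-\sum_j x_j^2$ for the Minkowski form, which we also evaluate at complex vectors. The \emph{light ray transform}, or X-ray transform restricted to light rays, is
\begin{equation}\label{eq:L}
Lf(\omega,u,y):=\int_{\R} f\big(t,\,y+(t-u)\omega\big)\,dt,\qquad \omega\in\SSS^{d-1},\quad u\in\R,\quad y\in\omega^\perp .
\end{equation}
Thus $\omega$ is the direction of the ray, $u=t-x\cdot\omega$ is its retarded time and $y$ is its transverse position. We use the uniform probability measure $d\omega$ and the Lebesgue measures $du$, $dy$. Wolff~\cite[Appendix]{Wo01} proved local mixed-norm estimates for $L$, with unspecified constants. We are concerned with the best constants in global estimates.

Fix a real parameter $a\ge2$, let $N:=a+d-1$ and $c:=(a-1)^2/(N-1)$, and set
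\begin{equation}\label{eq:exponents}
p:=\frac Na,\qquad q:=\frac{N-1}{a-1},\qquad s:=\frac{N}{1+c},\qquad r:=\frac{(d-1)s}{s-1}.
\end{equation}
As $a$ varies, $p$ takes every value in $(1,\frac{d+1}2]$. We also set
\[
b_1:=\frac{\sqrt\pi\,\Gamma(\frac{a-1}2)}{2\Gamma(\frac a2)},\qquad
b_2:=\frac{\pi^{\frac{d-1}2}\Gamma(N-\frac{d+1}2)}{\Gamma(N-1)},\qquad
b_3:=\frac{\sqrt\pi\,\Gamma(\frac{N-1}2)}{\Gamma(\frac N2)}.
\]

\begin{theorem}\label{thm:main}
For all $d\ge2$, $a\ge2$ and $f\in L^p(\R^{1+d})$,
\begin{equation}\label{eq:main}
\norm{Lf}_{L^r_\omega L^s_uL^q_y}\le b_1^{1-\frac1p}\,b_2^{\frac1q-\frac1p}\,b_3^{\frac1s-\frac1p}\,\norm{f}_{L^p(\R^{1+d})}.
\end{equation}
Equality holds if and only if $f$ is a constant multiple of $\abs{\eta(z-w)}^{-a}$ for some $w\in\C^{1+d}$ with $\eta(\operatorname{Im}w)>0$.
\end{theorem}

For $a=2$ we have $p=\frac{d+1}2$ and $q=s=r=d$, and this is the only conformally invariant case. On $\R^{1+3}$ it reads
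\[
\norm{Lf}_{L^3}\le(\pi/2)^{1/6}\norm f_{L^2(\R^{1+3})}.
\]

The dual of~\eqref{eq:main} is a sharp Strichartz estimate for massless free transport. It bounds the density $L^*g(t,x)=\int g(\omega,x-t\omega)\,d\omega$ in $L^{N/(d-1)}(\R^{1+d})$, where we identify $(u,y)$ with $y-u\omega\in\R^d$. The datum $g(\omega,x)=(1+\abs x^2)^{1-d}$ is a maximiser for every $a$. Its density is proportional to the squared modulus of $((t-i)^2-\abs x^2)^{-\frac{d-1}2}$, which is Foschi's conjectured maximiser~\cite{Fo07} of the conformal Strichartz estimate for the half-wave equation.

The problem of best constants for the unrestricted $k$-plane transform was posed by Baernstein and Loss~\cite{BaLo97}. At the projectively invariant exponent it was solved by Christ~\cite{Ch14}, Drouot~\cite{Dr14} and Flock~\cite{Fl16}. These are the closest earlier results that we know of. They rest on symmetrisation, for which we know no substitute when only light rays are allowed. To our knowledge the constant in~\eqref{eq:main} was not known for $d\ge3$, nor for $a>2$ in any dimension. We claim no novelty for its mere finiteness when $a=2$; compare the general criterion of Gressman~\cite{Gr22}.

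The guiding idea comes from Negro's sharpening~\cite{Ne22} of the energy-Strichartz inequality of Bez and Rogers~\cite{BeRo13}. He showed that the Penrose transform remains useful when conformal invariance fails. The failure appears only as a power of the weight $\cos T+X_0$, and the resulting off-diagonal terms in the second variation can be handled by completing squares. We apply this at an unknown maximiser instead of a known one. As in Frank and Lieb~\cite{FrLi12}, we sum the second variation over coordinate functions under a centre of mass condition. As in Hang and Wang~\cite{HaWa22}, we obtain maximisers from a subcritical problem. The new point is that, for the exponents~\eqref{eq:exponents}, the off-diagonal terms produced by the three nested norms cancel exactly.

We do not treat $p>\frac{d+1}2$, the range in which Wolff's problem leads to Kakeya-type questions. For $a>2$ we need different exponents in $u$ and $y$, and we do not find the best constants for norms that use the same exponent in both.

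Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Appendix~\ref{app:rays} contains the explicit computations, and Appendix~\ref{app:bounds} the non-sharp bounds and the compactness that we need.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We write $\norm{\cdot}$ for the mixed norm in~\eqref{eq:main}, and we let
\[
f_\star:=D^{-a/2},\qquad D:=(1+\abs x^2-t^2)^2+4t^2=\abs{\eta(t-i,x)}^2 .
\]
Let $\Gbold$ be the group generated by translations, dilations and orthochronous Lorentz transformations. We check in Appendix~\ref{app:rays} that $\norm{Lf}/\norm f_p$ is invariant under $\Gbold$, and that $f_\star$ gives equality in~\eqref{eq:main}.

\begin{definition}[Penrose coordinates]
Split the vectors of $\R^2\times\R^{d+1}$ as $\xi=(\xi';\xi'')$, and let $\mathrm O(2,d+1)$ be the group of the bilinear form $[\xi,\tilde\xi]:=\xi'\cdot\tilde\xi'-\xi''\cdot\tilde\xi''$. The vector
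\[
\xi(z):=\big(1-\eta(z),\,2t\,;\ 1+\eta(z),\,2x\big)
\]
is null, and $\abs{\xi'}=\abs{\xi''}=\sqrt D$. We define $e=(\cos T,\sin T)\in\SSS^1$ and $X=(X_0,\dots,X_d)\in\SSS^d$ by $\xi(z)=\sqrt D\,(e;X)$. Finally, we let $\Phi:=X\otimes e$, a $(d+1)\times2$ matrix.
\end{definition}

This is the usual Penrose map. It is a diffeomorphism of $\R^{1+d}$ onto the region $\{\abs T<\pi,\ \cos T+X_0>0\}$ of $\R\times\SSS^d$. If $d\sigma$ is the surface measure on $\SSS^d$, then
\begin{equation}\label{eq:jacobian}
\cos T+X_0=2D^{-1/2},\qquad dT\,d\sigma=(2D^{-1/2})^{d+1}\,dz .
\end{equation}
For matrices, the dot and $\abs\cdot$ denote the Hilbert--Schmidt product and norm, so that $\abs\Phi=1$. For $\Lambda\in\mathrm O(2,d+1)$ we define
\[
f_\Lambda:=\abs{(\Lambda\xi(z))'}^{-a},\qquad j_\Lambda:=f_\Lambda^p/\norm{f_\Lambda}_p^p,\qquad j_\star:=j_{\mathrm{Id}},\qquad \Phi_\star:=\int\Phi\,j_\star\,dz .
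\]

\begin{remark}
By~\eqref{eq:jacobian}, $j_\star\,dz$ is a multiple of $(\cos T+X_0)^{a-2}\,dT\,d\sigma$. For $a=4$, this is the weight that appears in the spacetime integrals of~\cite{Ne22}.
\end{remark}

\begin{lemma}\label{lem:family}
Up to positive factors, the following three families coincide: the $f_\Lambda$; the $f_\star\circ\gamma$ with $\gamma\in\Gbold$; and the $\abs{\eta(z-w)}^{-a}$ with $\eta(\operatorname{Im}w)>0$. Moreover, with the null vector $I:=(1,0;-1,0,\dots,0)$,
\begin{equation}\label{eq:jLambda}
j_\Lambda/j_\star=\abs{(\Lambda(e;X))'}^{-N}\,\abs{(\Lambda I)'}^{\,d+1-N}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\zeta:=\Lambda^{-1}(1,i;0)$, so that $\abs{(\Lambda\xi)'}=\abs{[\xi,\zeta]}$ for real $\xi$. By Witt's theorem, $\zeta$ ranges over all complex vectors with $[\zeta,\zeta]=0$ and $[\zeta,\bar\zeta]=2$. The number $\kappa:=[I,\zeta]$ has modulus $\abs{(\Lambda I)'}\neq0$. Hence $\zeta=\frac\kappa2\xi(w)$ for a unique $w\in\C^{1+d}$.

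We have $[\xi(z),\xi(w)]=-2\eta(z-w)$. So the condition $[\zeta,\bar\zeta]=2$ becomes $\abs\kappa^2\eta(\operatorname{Im}w)=1$, and $f_\Lambda=\abs{\kappa\,\eta(z-w)}^{-a}$. Replacing $w$ by $\bar w$ if necessary, there is a $\gamma\in\Gbold$ with dilation factor $\abs\kappa$ that maps $w$ to $(i,0)$. Then $f_\Lambda=\abs\kappa^a f_\star\circ\gamma$, and so $\norm{f_\Lambda}_p^p=\abs\kappa^{N-d-1}\norm{f_\star}_p^p$. All the claims follow.
\end{proof}

For $\rho\ge p$ we introduce
\[
J_\rho(h,\Lambda):=\frac{\norm{L(h\,j_\Lambda^{1/p})}}{\norm h_{L^\rho(j_\Lambda dz)}},\qquad S_\rho:=\sup_{h\ne0}J_\rho(h,\Lambda).
\]
By Lemma~\ref{lem:family} and the invariance under $\Gbold$, neither $S_\rho$ nor $J_\rho(1,\Lambda)$ depends on $\Lambda$. The latter is the constant in~\eqref{eq:main}, while $S_p$ is the norm of $L$. For $h\ge0$, we denote by $\nu_h$ the probability measure proportional to $h^\rho j_\star\,dz$. The main part of the proof is the following rigidity statement.

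\begin{theorem}\label{thm:rigid}
Let $\rho\ge p$ and $h\ge0$ satisfy $J_\rho(h,\mathrm{Id})=S_\rho<\infty$. If $\rho=p$, assume also that $\int\Phi\,d\nu_h=\Phi_\star$. Then $h$ is constant.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:rigid}]
Suppose that $S_\rho<\infty$ for all $\rho>p$. By Lemma~\ref{lem:compact}, each of these suprema is attained at some $h\ge0$, so Theorem~\ref{thm:rigid} gives $S_\rho=J_\rho(1,\mathrm{Id})$. Letting $\rho\downarrow p$, we obtain~\eqref{eq:main} when $f/f_\star$ is bounded, and then for all $f$ by monotone convergence. For $a=2$, the finiteness of $S_\rho$ is Lemma~\ref{lem:weak}, so~\eqref{eq:main} holds in that case. Lemma~\ref{lem:interp} then gives $S_\rho\le S_p<\infty$ for every $a$, and~\eqref{eq:main} follows in general.

Now let $f$ be a maximiser. Then so is $\abs f$. Let $\nu$ be the probability measure proportional to $\abs f^p\,dz$. We claim that
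\[
F(\Lambda):=-\int\log(j_\Lambda/j_\star)\,d\nu
\]
attains its minimum. (This is the centring by maximum likelihood that is used for Student distributions; see~\cite{KeTy91}.) Let $K$ be the operator norm of $\Lambda$, which is also that of $\Lambda^{-1}$. Then $\abs{(\Lambda I)'}\ge K^{-1}$ and $\abs{(\Lambda(e;X))'}\ge K^{-1}$. There is also a unit vector $n$ such that $\sqrt2\,\abs{(\Lambda(e;X))'}\ge K\abs{(e;X)\cdot n}$. The components of $\xi(z)$ are linearly independent polynomials and $\nu$ is absolutely continuous. By compactness of the unit sphere, for each $\epsilon>0$ there is therefore a $\delta>0$ such that $\nu\{\abs{(e;X)\cdot n}<\delta\}\le\epsilon$ for all unit $n$. Now~\eqref{eq:jLambda} gives
\[
F(\Lambda)\ge(d+1-2N\epsilon)\log K-C_\epsilon ,
\]
which proves the claim.

By Lemma~\ref{lem:family}, after composing $f$ with an element of $\Gbold$ we may assume that the minimum is at $\Lambda=\mathrm{Id}$. Differentiating $F$ by means of~\eqref{eq:lambda} below, we get $\int\Phi\,d\nu=\Phi_\star$. Theorem~\ref{thm:rigid}, with $h=\abs f j_\star^{-1/p}$, shows that $\abs f$ is a multiple of $f_\star$. Finally, $\abs{Lf}=L\abs f$ almost everywhere, so $f/\abs f$ is constant along almost every ray. Its distributional derivative in the direction $(1,\omega)$ then vanishes for almost every $\omega$, and hence $f/\abs f$ is constant.
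\end{proof}

We turn to Theorem~\ref{thm:rigid}. Let $h\ge0$ be nonzero, let $f:=h\,j_\star^{1/p}$, and suppose that $\norm{Lf}<\infty$. Set
\[
\alpha_1:=q-1,\qquad\alpha_2:=s-q,\qquad\alpha_3:=r-s .
\]
By~\eqref{eq:alphas} below, $\alpha_1>0$ and $\alpha_2,\alpha_3\ge0$. The function
\begin{equation}\label{eq:g}
g:=\norm{Lf}^{1-r}\,(Lf)^{\alpha_1}\,\norm{Lf}_{L^q_y}^{\alpha_2}\,\norm{Lf}_{L^s_uL^q_y}^{\alpha_3}
\end{equation}
has norm one in the dual mixed-norm space, and $\int g\,Lf=\norm{Lf}$. A pair $(z,\omega)$ determines a ray $(\omega,u,y)$, and $dz=dt\,du\,dy$ for fixed $\omega$. Therefore
\[
d\mu:=\norm{Lf}^{-1}f(z)\,g(\omega,u,y)\,dz\,d\omega
\]
is a probability measure. The symbols $\E$, $\Var$ and $\Cov$ refer to $\mu$, unless a subscript names another measure. We let $\E_1,\E_2,\E_3$ be the conditional expectations given $(\omega,u,y)$, $(\omega,u)$ and $\omega$ respectively, and we define
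\[
\mathcal B(\phi,\psi):=\sum_{i=1}^3\alpha_i\Cov(\E_i\phi,\E_i\psi).
\]

Let $\phi$ be a bounded real function of $z$. The conditional densities of $t$, $y$, $u$, $\omega$ under $\mu$ are proportional, in turn, to $f$, $(Lf)^q$, $\norm{Lf}_{L^q_y}^s$ and $\norm{Lf}^r_{L^s_uL^q_y}$. Differentiating the four nested integrals one after the other, we find
\begin{equation}\label{eq:nested}
\log\frac{\norm{L(fe^{\epsilon\phi})}}{\norm{Lf}}=\epsilon\,\E\phi+\frac{\epsilon^2}2\big(\Var\phi+\mathcal B(\phi,\phi)\big)+O(\epsilon^3).
\end{equation}
Indeed, the second derivative at zero is
\[
\E(\phi-\E_1\phi)^2+q\,\E(\E_1\phi-\E_2\phi)^2+s\,\E(\E_2\phi-\E_3\phi)^2+r\Var\E_3\phi .
\]
All differentiations are legitimate, and the error is uniform for bounded $\norm\phi_\infty$, because only bounded functions are averaged.

We also vary $\Lambda$. For a $(d+1)\times2$ matrix $M$, let
\[
\Lambda_M:=\exp\begin{bmatrix}0&M^{\mathsf T}\\M&0\end{bmatrix},\qquad
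\frac1p\log\frac{j_{\Lambda_{\epsilon M}}}{j_\star}=:\epsilon\lambda'_M+\frac{\epsilon^2}2\lambda''_M+O(\epsilon^3).
\]
The expansion is uniform in $z$, since
\[
\log\abs{(\Lambda_{\epsilon M}(e;X))'}=\epsilon\,M\cdot\Phi+\frac{\epsilon^2}2\Big(\abs{Me}^2+\abs{M^{\mathsf T}X}^2-2(M\cdot\Phi)^2\Big)+O(\epsilon^3).
\]
Let $\sum_M$ denote the sum over the $2(d+1)$ matrix units. The last bracket sums to $d+1$. Using~\eqref{eq:jLambda} and $\int\lambda'_M\,j_\star\,dz=0$, we obtain
\begin{equation}\label{eq:lambda}
\lambda'_M=-a\,M\cdot(\Phi-\Phi_\star),\qquad \sum_M\lambda''_M\ \text{ is a constant}.
\end{equation}
By~\eqref{eq:nested}, the first derivative of $\log J_\rho(he^{\epsilon\phi},\Lambda_{\epsilon M})$ at $\epsilon=0$ is
\begin{equation}\label{eq:first}
\E(\phi+\lambda'_M)-\int\Big(\phi+\frac p\rho\lambda'_M\Big)\,d\nu_h .
\end{equation}
Its second derivative is $-Q(\phi,M)$, where $Q$ is the quadratic form
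\begin{equation}\label{eq:Q}
\begin{split}
Q(\phi,M):={}&\frac p\rho\int\lambda''_M\,d\nu_h+\frac1\rho\Var_{\nu_h}(\rho\phi+p\lambda'_M)\\
&-\E\lambda''_M-\Var(\phi+\lambda'_M)-\mathcal B(\phi+\lambda'_M,\phi+\lambda'_M).
\end{split}
\end{equation}

To evaluate $Q$ we describe the rays in Penrose coordinates. Let $m:=1+u^2+\abs y^2$. We show in Appendix~\ref{app:rays} that each ray determines an orthonormal pair $v,v'\in\R^2$ and an orthonormal pair $V,V'\in\R^{d+1}$ such that, along the ray,
\begin{equation}\label{eq:ray}
e=v\cos\theta+v'\sin\theta,\qquad X=V\cos\theta+V'\sin\theta,\qquad \frac{dT}{dt}=\frac{d\theta}{dt}=\frac{2m}D .
\end{equation}
Here $\theta$ runs over $(-\frac\pi2,\frac\pi2)$, and $f_\star\,dt$ is proportional to $\cos^{a-2}\theta\,d\theta$. The map from rays to pairs $(V,V')$ is a diffeomorphism onto an open set of full measure in the manifold of orthonormal pairs. The matrix
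\[
A:=V\otimes v+V'\otimes v'
\]
depends only on the ray. It satisfies $Ae=X$, and so
\begin{equation}\label{eq:incidence}
A\cdot\Phi=1 .
\end{equation}
The next lemma, also proved in Appendix~\ref{app:rays}, contains the cancellation mentioned in the introduction.

\begin{lemma}\label{lem:cancel}
Let $\Psi_i$ be the function $\E_i\Phi$ computed for $h\equiv1$. Then $\abs{\Psi_1}$, $\abs{\Psi_2}$ and $\abs{\Psi_3}$ are constants, and there is a constant matrix $\Pi$ such that
\begin{equation}\label{eq:cancel}
\alpha_1\Psi_1+\alpha_2\Psi_2+\alpha_3\Psi_3=(p-1)A+\Pi .
\end{equation}
\end{lemma}

\begin{proposition}\label{prop:squares}
If $\E\Phi=\int\Phi\,d\nu_h=\Phi_\star$, then
\begin{equation}\label{eq:squares}
\sum_MQ(0,M)=-a^2\sum_{i=1}^3\alpha_i\,\E\abs{\E_i\Phi-\Psi_i}^2 .
\end{equation}
\end{proposition}
\begin{proof}
In this proof, ``constant'' means independent of $h$. Since $\abs\Phi=1$, the variance of $\Phi$ is $1-\abs{\Phi_\star}^2$ under both $\mu$ and $\nu_h$. By~\eqref{eq:lambda} and~\eqref{eq:Q}, it follows that $\sum_MQ(0,M)$ differs from $-a^2\sum_i\alpha_i\E\abs{\E_i\Phi}^2$ by a constant. Now $\E_i\Psi_i=\Psi_i$, so we can complete the squares:
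\[
\E\abs{\E_i\Phi}^2=\E\abs{\E_i\Phi-\Psi_i}^2+2\,\E(\Phi\cdot\Psi_i)-\abs{\Psi_i}^2 .
\]
By~\eqref{eq:incidence} and~\eqref{eq:cancel}, we have $\sum_i\alpha_i\E(\Phi\cdot\Psi_i)=p-1+\Phi_\star\cdot\Pi$. Thus~\eqref{eq:squares} holds up to an additive constant.

To find this constant we take $h\equiv1$. Since $J_\rho(1,\Lambda)$ does not depend on $\Lambda$, both~\eqref{eq:first} with $\phi=0$ and $Q(0,M)$ vanish. The first fact gives $\E\Phi=\Phi_\star$, so $h\equiv1$ satisfies the hypothesis. The second shows that the left-hand side of~\eqref{eq:squares} is zero. The right-hand side is zero by the definition of $\Psi_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
For every $\tilde h\ge0$ we have $\int\tilde h\,j_\star^{1/p}L^*g\,dz\le S_\rho\norm{\tilde h}_{L^\rho(j_\star dz)}$, with equality for $\tilde h=h$. The equality case of H\"older's inequality gives
\begin{equation}\label{eq:EL}
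L^*g=C\,h^{\rho-1}D^{-\frac{d-1}2}\quad\text{almost everywhere},
\end{equation}
with $C>0$. In particular, the law of $z$ under $\mu$ is $\nu_h$.

Since $S_\rho$ does not depend on $\Lambda$, the pair $(h,\mathrm{Id})$ maximises $J_\rho$ in both variables. Hence~\eqref{eq:first} vanishes and $Q\ge0$. If $\rho>p$, the first of these facts yields $\E\lambda'_M=0$, that is, $\E\Phi=\Phi_\star$. If $\rho=p$, this holds by assumption. So Proposition~\ref{prop:squares} applies, and both sides of~\eqref{eq:squares} must be zero:
\begin{equation}\label{eq:equalities}
Q(0,M)=0\ \text{ for each matrix unit }M,\qquad \alpha_i\,\E_i\Phi=\alpha_i\Psi_i\ \text{ for }i=1,2,3 .
\end{equation}

We first deduce that $h$ is independent of $T$. A null vector of a positive semidefinite form lies in its kernel; this fact plays a similar role in~\cite{Ne22}. So the terms of~\eqref{eq:Q} that are bilinear in $\phi$ and $M$ vanish. With~\eqref{eq:equalities} and~\eqref{eq:cancel}, this gives
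\[
(p-1)\Cov(\phi,\Phi)=\mathcal B(\phi,\Phi)=\Cov\Big(\phi,\sum_i\alpha_i\Psi_i\Big)=(p-1)\Cov(\phi,A)
\]
for all bounded $\phi(z)$. Therefore $\E[A\mid z]-\Phi$ is a constant matrix. It annihilates $e(z)$ for $\nu_h$-almost every $z$, because $Ae=X=\Phi e$. As $\nu_h$ is absolutely continuous, this matrix is zero. Let $e^\perp:=(-\sin T,\cos T)$. Since $\Phi e^\perp=0$, we obtain
\begin{equation}\label{eq:nocurrent}
\int g\,Ae^\perp\,d\omega=0\quad\text{for almost every }z .
\end{equation}
At the points where $h=0$, this holds because of~\eqref{eq:EL}.

Let $\chi\in C_c^\infty(\R^{1+d})$, which we also regard as a function of $(T,X)$. By~\eqref{eq:ray}, its derivative along a ray is $\frac{2m}D(\partial_T\chi+Ae^\perp\cdot\nabla_X\chi)$. The function $g/m$ is constant along rays, and $L^*g$ is locally integrable. Hence, by~\eqref{eq:nocurrent}, \eqref{eq:EL} and~\eqref{eq:jacobian},
\[
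0=\iint\frac gm\,(\partial_t+\omega\cdot\nabla_x)\chi\,dz\,d\omega=\int\frac2D\,L^*g\ \partial_T\chi\,dz=C'\iint h^{\rho-1}\partial_T\chi\,dT\,d\sigma
\]
with $C'>0$. The sections of the Penrose region in the $T$ direction are intervals. So $h=H(X)$ for a function $H\ge0$ that is locally integrable on $\SSS^5\cap\R^{d+1}$ when $d=5$, and in general on $\SSS^d$, away from the point $X_0=-1$.

It remains to show that $H$ is constant. We have $V'\cdot\Phi v=\sin\theta\cos\theta$, and $V'\cdot\Psi_1v=0$ by symmetry in $\theta$. So the identity $\E_1\Phi=\Psi_1$ implies
\begin{equation}\label{eq:circle}
\int_{-\pi/2}^{\pi/2}H(V\cos\theta+V'\sin\theta)\cos^{a-1}\theta\,\sin\theta\,d\theta=0
\end{equation}
for almost every ray with $Lf>0$. This is trivial when $Lf=0$, so it holds for almost every orthonormal pair $(V,V')$. Rotating the pair in its own plane, we see that~\eqref{eq:circle} is a convolution equation on almost every great circle. The Fourier coefficients of its kernel at the frequencies $k=1,2$ are nonzero, since $\sin\theta\sin k\theta\ge0$ for $\abs\theta\le\frac\pi2$. We conclude that
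\begin{equation}\label{eq:modes}
\text{on almost every great circle, $H$ has no Fourier modes of order $1$ or $2$.}
\end{equation}

Parametrise such a circle so that $X_0$ is proportional to $\cos\theta$. Then
\[
\int_0^{2\pi} H\,d\theta=\int_0^{2\pi} H\,(1-2\cos2\theta)\,d\theta\le3\int_{\abs{X_0}\le\sqrt3/2}H\,d\theta .
\]
Averaging over circles, we get $H\in L^1(\SSS^d)$. The functions with the property~\eqref{eq:modes} form a closed, rotation invariant subspace of $L^1(\SSS^d)$. If $H$ had a nonzero component of degree $\ell\ge1$, this subspace would contain all spherical harmonics of degree $\ell$. By continuity, they would have the property on every great circle. But the zonal harmonic restricts to a meridian as the Gegenbauer polynomial $C_\ell^{(\frac{d-1}2)}(\cos\theta)$. This is a combination of $\cos\ell\theta,\cos(\ell-2)\theta,\dots$ with strictly positive coefficients, so it contains a mode of order $1$ or $2$. Therefore $H$ is constant.
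\end{proof}

\begin{remark}
When $a=2$ we have $\alpha_2=\alpha_3=0$ and $\Psi_1=A/2$, so~\eqref{eq:cancel} is immediate. When $a>2$, the matrix $\Psi_1$ also involves the point at which the ray meets null infinity. The exponents $s$ and $r$ are the ones that remove this dependence from the sum~\eqref{eq:cancel}.
\end{remark}

\appendix

\section{Computations along light rays}\label{app:rays}
From~\eqref{eq:exponents} we get $qc=a-1$ and $s(1+c)=N$, and then
\begin{equation}\label{eq:alphas}
\begin{gathered}
\alpha_1(a-1)=d-1=a(p-1),\qquad \alpha_1(a-2)=d-q=\alpha_2(1+c),\\
\alpha_2c=d-s=\alpha_3\,\frac{s-1}s .
\end{gathered}
\end{equation}
In particular $1<q\le s\le r$. We also have $\frac{d-1}q=a-1-c$, and
\[
1+\frac{d-1}q+\frac1s=a+\frac{1-(a-1)^2}N=\frac{d+1}p .
\]
This is the invariance of $\norm{Lf}/\norm f_p$ under dilations. The invariance under translations is clear.

For the Lorentz group, let $k$ be a future null vector and consider $\int f(z+\tau k)\,d\tau$. It is a function on the space of lines parallel to $k$. Let $u$ be the Minkowski product of $z$ and $k$. The lines with a given value of $u$ form a Euclidean space, with metric induced by $-\eta$. Let $\mathcal N(k)$ be the $L^s_uL^q$ norm of our function. This construction is Lorentz covariant, and $\mathcal N(1,\omega)=\norm{Lf}_{L^s_uL^q_y}$. Moreover, $\mathcal N^r$ is homogeneous of degree $r(\frac1s-1)=1-d$. The integral over $\SSS^{d-1}$ of a function on the cone with this homogeneity is Lorentz invariant, as required.

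Now let $\jap u:=(1+u^2)^{1/2}$, and define the unit vectors
\[
v:=\frac{(1,u)}{\jap u},\qquad v':=\frac{(-u,1)}{\jap u},\qquad W:=\frac{(1,-u\omega)}{\jap u},\qquad V':=\frac{(u,\omega)}{\jap u},
\]
\[
V:=\Big(\frac{2\jap u^2}m-1\Big)W+\frac{2\jap u}m\,(0,y).
\]
On the ray we have $1-\eta(z)=m-2tu$. With $t_0:=mu/(2\jap u^2)$, this gives
\[
\xi(z)=\frac m{\jap u}\,(v;V)+2\jap u(t-t_0)\,(v';V').
\]
Setting $\tan\theta:=2\jap u^2(t-t_0)/m$, we obtain~\eqref{eq:ray}, together with
\begin{equation}\label{eq:fdt}
\sqrt D=\frac m{\jap u\cos\theta},\qquad f_\star\,dt=\tfrac12\jap u^{a-2}m^{1-a}\cos^{a-2}\theta\,d\theta .
\end{equation}
The map $(\omega,u)\mapsto V'$ parametrises $\SSS^d$ minus two points. For fixed $V'$, the map $y\mapsto V$ is an inverse stereographic projection onto the unit sphere of $(V')^\perp$ minus a point. This proves the claim made after~\eqref{eq:ray}.

We shall use the formula
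\begin{equation}\label{eq:beta}
\int_{\R^n}(1+\abs y^2)^{-\beta/2}\,dy=\pi^{n/2}\,\frac{\Gamma(\frac{\beta-n}2)}{\Gamma(\frac\beta2)},\qquad\beta>n .
\end{equation}
Together with~\eqref{eq:fdt}, it yields
\begin{equation}\label{eq:Lfstar}
Lf_\star=b_1\jap u^{a-2}m^{1-a},\qquad \norm{Lf_\star}_{L^q_y}=b_1b_2^{1/q}\jap u^{-1-c},\qquad\norm{Lf_\star}=b_1b_2^{1/q}b_3^{1/s}.
\end{equation}
Next we apply~\eqref{eq:fdt} with $N$ in place of $a$, and integrate in $\theta$, $y$, $u$ for a fixed $\omega$. We get $\norm{f_\star}_p^p=b_1b_2b_3$. Hence $f_\star$ gives equality in~\eqref{eq:main}. The same computation shows that $D^{-\beta}$ is integrable for $\beta>d/2$. By~\eqref{eq:alphas} and~\eqref{eq:Lfstar}, the function~\eqref{eq:g} associated with $f_\star$ is a multiple of $m^{1-d}$, as stated in the introduction.

\begin{proof}[Proof of Lemma~\ref{lem:cancel}]
By~\eqref{eq:beta}, the mean of $(1+\abs y^2)^{-1}$ with respect to the weight $(1+\abs y^2)^{-\beta/2}$ on $\R^n$ is $(\beta-n)/\beta$. We use this three times. Let
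\[
P:=V'\otimes v',\qquad B:=P-W\otimes v,\qquad B_0:=(-1,0)\otimes(1,0).
\]
A direct computation gives $B=B_0+(0,\omega)\otimes(0,1)$, so $B$ depends only on $\omega$.

Given the ray, $\cos^2\theta$ has mean $\frac{a-1}a$ and $\sin\theta\cos\theta$ has mean zero. Thus
\[
a\Psi_1=(a-1)\,V\otimes v+P=(a-1)A-(a-2)P .
\]
Given $(\omega,u)$, the density of $y$ is proportional to $m^{1-N}$, by~\eqref{eq:Lfstar}. So $2\jap u^2/m-1$ has mean $1/q$, and $V$ has mean $W/q$. Thus
\[
a\Psi_2=c\,W\otimes v+P=(1+c)P-cB .
\]
Given $\omega$, the density of $u$ is proportional to $\jap u^{-N}$. So $v'\otimes v'$ has mean $\operatorname{diag}(\frac1N,\frac{N-1}N)$. Since $P=B\,(v'\otimes v')$, the mean of $P$ is $\frac{N-1}NB-\frac{N-2}NB_0$. Thus
\[
a\Psi_3=\frac{s-1}s\,B-\frac{N-2}s\,B_0 .
\]

We read off $a^2\abs{\Psi_1}^2=(a-1)^2+1$ and $a^2\abs{\Psi_2}^2=c^2+1$. The norm $\abs{\Psi_3}$ is constant too, since $\abs B^2=2$ and $B\cdot B_0=1$. Finally, by~\eqref{eq:alphas}, the coefficients of $P$ and $B$ in $\sum_i\alpha_i\Psi_i$ vanish, and the coefficient of $A$ is $p-1$.
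\end{proof}

\section{Non-sharp bounds and compactness}\label{app:bounds}
Here $k=(1,\omega)$, and the implicit constants do not depend on the functions or sets involved.

\begin{lemma}\label{lem:weak}
If $a=2$, then $S_\rho<\infty$ for every $\rho>p$.
\end{lemma}
\begin{proof}
We first prove a restricted weak type bound by Christ's method of refinements~\cite{Ch98}; compare~\cite[Appendix]{Wo01}. Let $E$ be a Borel set of points and $F$ a Borel set of rays, both of finite measure. Suppose that $\mathcal I:=\int_FL1_E>0$, and let $\alpha:=\mathcal I/\abs F$ and $\beta:=\mathcal I/\abs E$. Define
\[
F_1:=F\cap\{L1_E\ge\alpha/2\},\qquad E_1:=E\cap\{L^*1_{F_1}\ge\beta/4\}.
\]
Then $\int_{F_1}L1_{E_1}\ge\mathcal I/4$. So there is a ray $z_0+\R k_0$, with $k_0=(1,\omega_0)$, on which $L1_{E_1}\ge\alpha/4$.

Consider the map $(\tau_0,\omega,\tau)\mapsto z=z_0+\tau_0k_0+\tau k$. Its Jacobian is a constant times $\abs\tau^{d-1}(1-\omega\cdot\omega_0)$. It is injective where this is nonzero, because $\eta(z-z_0-\tau_0k_0)=0$ is then a nondegenerate linear equation for $\tau_0$. We choose successively $\tau_0$, $\omega$ and $\tau$ so that $z_0+\tau_0k_0\in E_1$, the ray through this point with direction $\omega$ is in $F_1$, and $z\in E$. The admissible choices have measures at least $\alpha/4$, $\beta/4$ and $\alpha/2$ respectively. Hence
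\[
\abs E\gtrsim\alpha\cdot\beta^{1+\frac2{d-1}}\cdot\alpha^d,\qquad\text{that is,}\qquad \mathcal I\lesssim\abs E^{\frac2{d+1}}\abs F^{\frac{d-1}d}.
\]
So $L$ maps the Lorentz space $L^{p,1}$ to $L^{d,\infty}$.

Now fix $\vartheta\in(p/\rho,1)$, and let $\delta:=p/(\vartheta\rho)<1$. For $h\ge0$, H\"older's inequality on each ray gives
\[
L(hf_\star)\le\big(L(h^{1/\vartheta}f_\star)\big)^\vartheta(Lf_\star)^{1-\vartheta}.
\]
Both $f_\star=1/D$ and $Lf_\star=b_1/m$ belong to all Lebesgue spaces with exponent larger than $d/2$. Hence they belong to all Lorentz spaces with first exponent larger than $d/2$. Two applications of H\"older's inequality in Lorentz spaces give
\[
\norm{L(hf_\star)}_d\lesssim\norm{L(h^{1/\vartheta}f_\star)}_{d,\infty}^\vartheta\lesssim\norm{h^{1/\vartheta}f_\star}_{p,1}^\vartheta\lesssim\norm{h^{1/\vartheta}f_\star^\delta}_{p/\delta}^\vartheta\lesssim\norm h_{L^\rho(j_\star dz)}.\qedhere
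\]
\end{proof}

\begin{lemma}\label{lem:interp}
If $S_p<\infty$ for $a=2$, then $S_p<\infty$ for all $a\ge2$.
\end{lemma}
\begin{proof}
We begin with an estimate for integrals over null hyperplanes:
\begin{equation}\label{eq:planes}
\norm{Lf}_{L^d_\omega L^d_uL^1_y}\lesssim\norm f_{p_2},\qquad p_2':=\frac{d(d+1)}{d-1}.
\end{equation}
It follows from a Busemann-type inequality, in the manner of Drury~\cite{Dr84}. We claim that, for $G\ge0$ on $\SSS^{d-1}$,
\begin{equation}\label{eq:busemann}
\Big(\int G\,d\omega\Big)^{p_2'}\lesssim\int\abs{\det(k_0,\dots,k_d)}\prod_{i=0}^dG(\omega_i)^{\frac d{d-1}}\,d\omega_i .
\end{equation}
Granting this, we apply it to $G(\omega,t-x\cdot\omega)$ and integrate in $z$. The change of variables $u_i=t-x\cdot\omega_i$ cancels the determinant. What remains is the dual form of~\eqref{eq:planes}.

To prove~\eqref{eq:busemann}, we may assume that $G$ is bounded and nonzero. Let $Z\subset\R^{1+d}$ be the zonoid with support function $n\mapsto\int G^{\frac d{d-1}}\abs{k\cdot n}\,d\omega$. The right-hand side of~\eqref{eq:busemann} is a constant times the volume $\abs Z$; see~\cite[Section~5.3]{Sc14}. By John's theorem, there is a $U\in\mathrm{SL}(d+1)$ such that $UZ$ lies in a ball of radius $C\abs Z^{\frac1{d+1}}$ about the origin. Hence $\int G^{\frac d{d-1}}\abs{Uk}\,d\omega\lesssim\abs Z^{\frac1{d+1}}$. By H\"older's inequality, it is now enough to show that
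\begin{equation}\label{eq:cone}
\int\abs{Uk}^{1-d}\,d\omega\lesssim1\qquad\text{uniformly in }U\in\mathrm{SL}(d+1).
\end{equation}

Consider the push-forward of $\exp(-\abs{Uz}^2)\,dz$ under $\eta$. The eigenvalues $\mu_0,\dots,\mu_d$ of the form $\eta\circ U^{-1}$ have product $\pm1$. So the Fourier transform of the push-forward has modulus
\[
\pi^{\frac{d+1}2}\prod_{i=0}^d(1+\tau^2\mu_i^2)^{-1/4}\le\pi^{\frac{d+1}2}\big(1+\tau^{2(d+1)}\big)^{-1/4},
\]
which is integrable because $d\ge2$. The density of the push-forward is therefore bounded, uniformly in $U$. By the coarea formula and Fatou's lemma, the same bound holds for $\int_{\R^d}\exp(-\abs{U(\abs x,x)}^2)\abs x^{-1}\,dx$. In polar coordinates, this is~\eqref{eq:cone}.

We now have three estimates for $L$: the trivial one from $L^1$ to $L^\infty_\omega L^1_uL^1_y$, the case $a=2$, and~\eqref{eq:planes}. Their exponents $(\frac1{p'},\frac1{q'},\frac1{s'},\frac1r)$ are, respectively,
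\[
(0,0,0,0),\qquad\Big(\frac{d-1}{d+1},\frac{d-1}d,\frac{d-1}d,\frac1d\Big),\qquad\Big(\frac{d-1}{d(d+1)},0,\frac{d-1}d,\frac1d\Big).
\]
For~\eqref{eq:exponents}, the corresponding vector is $(\frac{d-1}N,\frac{d-1}{N-1},\frac{d-1}r,\frac1r)$, with $\frac1r=\frac{2N-d-1}{N(N-1)}$. It is the convex combination of the three vectors above with weights
\[
\vartheta_0=\frac{(N-d)(N-d-1)}{N(N-1)},\qquad\vartheta_1=\frac d{N-1},\qquad\vartheta_2=\frac{d(N-d-1)}{N(N-1)}.
\]
Let $p_0:=1$ and $p_1:=\frac{d+1}2$. For $f\ge0$ we have $Lf\le\prod_{i=0}^2(L(f^{p/p_i}))^{\vartheta_i}$, and H\"older's inequality for mixed norms concludes the proof.
\end{proof}

\begin{lemma}\label{lem:compact}
If $S_\rho<\infty$ for all $\rho>p$, then each of these suprema is attained at some $h\ge0$.
\end{lemma}
\begin{proof}
Since $L^\rho$ is reflexive and $\abs{Lf}\le L\abs f$, it suffices to show that $h\mapsto L(hf_\star)$ is compact on $L^\rho(j_\star dz)$. Fix $\rho_1\in(p,\rho)$. For $h$ in the unit ball, the restriction of $h$ to $\{\abs h>R\}\cup\{\abs z>R\}$ tends to zero in $L^{\rho_1}(j_\star dz)$ as $R\to\infty$, uniformly in $h$. As $S_{\rho_1}<\infty$, we may therefore restrict attention to functions bounded by $R$ and supported in $\{\abs z\le R\}$.

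Let $h_n$ be such functions, with $h_n\to0$ weakly-$*$, and let $F_n(t,\zeta)$ be the Fourier transform in $x$ of $h_nf_\star$. By Plancherel's theorem in the variable $y-u\omega$,
\[
\norm{L(h_nf_\star)}_{L^2}^2=C\int_{\R^d}\int_{\SSS^{d-1}}\Big|\int_{-R}^R F_n(t,\zeta)\exp(it\,\zeta\cdot\omega)\,dt\Big|^2d\omega\,d\zeta .
\]
The innermost integral is uniformly bounded and tends to zero pointwise. So any bounded range of $\zeta$ contributes $o(1)$. Since $\abs{\widehat{d\omega}(\zeta)}\lesssim\abs\zeta^{-1/2}$, Schur's test bounds the integral in $\omega$ by $C_R\abs\zeta^{-1/2}\int\abs{F_n}^2\,dt$. So the large frequencies contribute little, uniformly in $n$. Thus $L(h_nf_\star)\to0$ in $L^2$, and almost everywhere along a subsequence. Finally $\abs{L(h_nf_\star)}\le R\,Lf_\star$, and dominated convergence gives convergence in the mixed norm along that subsequence.
\end{proof}

\end{document}
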